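\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathrm{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\uK}{\underline{K}}

\begin{document}
\title{Decomposition and classification of real rank zero inductive limits of 1-dimensional non-commutative CW complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every homomorphism from an Elliott--Thomsen building block into a separable $\C^*$-algebra of real rank zero and stable rank one is approximately the direct sum of two homomorphisms. One has finite dimensional image, and the other is arbitrarily small relative to it in the order of $K_0$. We then classify all real rank zero inductive limits of Elliott--Thomsen building blocks, simple or not, by the scaled ordered $K_0$-group and the total K-theory of quotients.

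\medskip
\noindent{\sl 2020 MR Subject Classification:} Primary 46L35; Secondary 46L80, 19K14, 19K35.
\end{abstract}

\section*{Introduction}

Elliott \cite{Ell} classified the real rank zero inductive limits of circle algebras. His theorem was extended to other building blocks by Su \cite{Su}, Elliott and Gong \cite{EG}, and Dadarlat and Gong \cite{DG}. A main step in \cite{EG} and \cite{DG} is to split a connecting map, approximately, into a large part with finite dimensional image and a small remainder.

Liu \cite{Liu} obtained such a splitting for Elliott--Thomsen building blocks, as a step towards classifying their real rank zero limits. His remainder is a compression, and it is small in rank. For these blocks the rank does not determine the order of $K_0$, and an estimate in $K_0$ is indicated in \cite[Remark 3.4]{Liu} only when the number of vertices of the blocks is bounded. An, Liu and Zhang \cite[Corollary 4.12 and Theorem 8.3]{ALZ} proved an estimate in $K_0$, and a classification by ordered total K-theory, for limits of direct sums of blocks with at most one edge each; see also \cite{AELL}. Robert's classification \cite{Rob} allows any number of edges, but the blocks must have trivial $K_1$.

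The general case is different. An, Eilers, Gong and Liu \cite{AEGL} found real rank zero limits of Elliott--Thomsen blocks outside the classes of \cite{DG} and \cite{ALZ}. They also found two non-isomorphic such limits with the same ordered total K-theory. They concluded that the total K-theory of quotients has to enter the invariant, and used it to classify certain full extensions.

Here we treat the whole class $\mathcal C$ of Elliott--Thomsen blocks. The decomposition needs no inductive limit structure on the codomain.

\begin{thmA}
Let $A\in\mathcal C$, let $B$ be separable, of real rank zero and stable rank one, and let $\phi:A\to B$ be a homomorphism. Let $G\subset A$ be finite, $\varepsilon>0$ and $L\in\mathbb N$. Then $\phi$ agrees on $G$ to within $\varepsilon$ with an orthogonal sum $\lambda\oplus\psi$ of homomorphisms, where $\psi$ has finite dimensional image and $L[\lambda(e)]\le[\psi(e)]$ in $K_0(B)$ for every projection $e\in A$.
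\end{thmA}

The same holds for the connecting maps of every real rank zero inductive limit of blocks in $\mathcal C$ (Corollary \ref{stage}). This strengthens the decomposition \cite[Corollary 3.6]{Liu}, with no restriction on vertices or edges. Liu's Theorem 3.3 assumes only that finitely many test functions have images near elements of finite spectrum. Remark \ref{sharp} shows that such an assumption cannot give the estimate in $K_0$ uniformly in the codomain.

The full statement, Theorem \ref{dc}, controls $\lambda$ on each edge separately. This is what allows us to complete the classification. The invariant $\Inv$ consists of the scaled ordered $K_0$-group and the total K-theory of the quotients by ideals generated by a projection (Definition \ref{inv}).

\begin{thmB}
Two real rank zero inductive limits of sequences in $\mathcal C$ are isomorphic if and only if their invariants $\Inv$ are isomorphic. Moreover, $\Inv$ classifies, up to approximate unitary equivalence, the homomorphisms from such a limit into any separable $\C^*$-algebra with real rank zero, stable rank one and unperforated $K_0$-group.
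\end{thmB}

The decompositions in \cite{EG,Liu,ALZ} cut the spectrum at gaps found by counting eigenvalues. We use instead that the obstruction to cutting an edge is one class in $K_1(B)$, the same for every subinterval. Riesz interpolation gives a projection which supports this class and fits into many disjoint subintervals at once, and the remainder is built on that projection.

Section 1 fixes notation and lists the known results we use. Section 2 contains the perturbation lemmas, and Section 3 the decomposition theorem. Uniqueness is proved in Section 4, and existence and Theorem B in Section 5.

\section{Preliminaries}

\begin{definition}
Let $F_1=\bigoplus_{j=1}^pM_{k_j}$ and $F_2=\bigoplus_{i=1}^lM_{l_i}$, with $l=0$ allowed, and let $\varphi_0,\varphi_1:F_1\to F_2$ be unital homomorphisms with multiplicity matrices $\alpha=(\alpha_{ij})$ and $\beta=(\beta_{ij})$. The class $\mathcal C$ consists of the algebras
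$$A=\{(f,z)\in C([0,1],F_2)\oplus F_1: f(0)=\varphi_0(z),\ f(1)=\varphi_1(z)\}.$$
It is closed under finite direct sums. Homomorphisms, including connecting maps, need not be unital or injective.
\end{definition}

\begin{notation}
We call the indices $j$ \emph{vertices}, the indices $i$ \emph{edges}, and both \emph{cells}. The evaluations are denoted by $\theta_j:A\to M_{k_j}$ and $\pi_t^i:A\to M_{l_i}$, $0\le t\le1$, and we write $f^i(t)=\pi^i_t(f)$ for $f\in A$. Thus $\pi_0^i$ and $\pi_1^i$ contain $\theta_j$ with multiplicities $\alpha_{ij}$ and $\beta_{ij}$. Put
$$\Delta=\alpha-\beta,\qquad \partial=\Delta^{\mathrm t},\qquad N=\max\{1,l_1,\dots,l_l\}.$$
For a vertex $j$, the notation $i\sim j$ means $\alpha_{ij}+\beta_{ij}>0$. For an edge $\sigma$, the notation $i\sim\sigma$ means $i=\sigma$. For a cell $\sigma$, let $I_\sigma$ be the ideal of elements which vanish at all vertices other than $\sigma$ and on all edges $i\not\sim\sigma$. So $I_i=C_0((0,1),M_{l_i})$ for an edge $i$.

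The algebra $A$ has stable rank one, and
$$K_0(A)=\ker\Delta,\qquad K_0(A)^+=\ker\Delta\cap\Z_+^p,\qquad K_1(A)=\Z^l/\Delta\Z^p;$$
see \cite[Section 3]{GLN}. For a homomorphism $\phi:A\to B$, let $x_i(\phi)\in K_1(B)$ be the image of the $i$th generator of $K_1(A)$. It is the class of $1+\phi((e^{2\pi\mathrm i g}-1)e^i_{11})$, where $e^i_{11}$ is a matrix unit of $M_{l_i}$ and $g$ is any real continuous function with $g(0)=0$, $g(1)=1$. The vector $x(\phi)\in K_1(B)^l$ satisfies $\partial x(\phi)=0$.
\end{notation}

\begin{notation}\label{sp}
Every $A\in\mathcal C$ is semiprojective \cite{ELP1}. We use three consequences; see \cite[Section 3]{Bl} for the last two.

(a) Every homomorphism $A\to\prod_nD/\bigoplus_nD$ lifts to $\prod_nD$.

(b) Every homomorphism from $A$ into an inductive limit is a pointwise limit of homomorphisms which factor through finite stages.

(c) If homomorphisms $\phi_k:A\to D$ converge pointwise to $\phi$, then $\phi_k$ is homotopic to $\phi$ for large $k$.
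\end{notation}

\begin{notation}
Let $B$ have stable rank one. Then $K_0(B)^+$ is the monoid of Murray--von Neumann classes of projections in $B\otimes\K$, and it is order embedded in the Cuntz semigroup. We write $\precsim$ for Cuntz subequivalence and $[y]$ for the class of a positive element. Recall that $\|y-y'\|<t$ implies $(y-t)_+\precsim y'$ for positive $y,y'$. For $g\in K_0(B)^+$, let $B(g)$ be the ideal of $B$ such that $B(g)\otimes\K$ is generated by a projection of class $g$. Put
$$\langle g\rangle=\{h\in K_0(B):-ng\le h\le ng\text{ for some }n\}.$$

For homomorphisms $\phi,\psi:A\to B\otimes\K$ and a finite set $G\subset A$, define
$$d_G(\phi,\psi)=\inf_v\max_{f\in G}\|v\phi(f)v^*-\psi(f)\|\in[0,\infty],$$
where $v^*v=\phi(1)$ and $vv^*=\psi(1)$. This satisfies the triangle inequality, and it does not increase when a common direct summand is added. Pointwise convergence implies convergence for $d_G$. If $\phi$ and $\psi$ take values in $B$, then $v$ extends to a unitary of the unitization $\widetilde B$. We write $\phi\cong\psi$ if $v\phi(\cdot)v^*=\psi$ for some such $v$; direct sums and summands are understood up to $\cong$.

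For a representation $\pi:A\to M_n$ and $g\in K_0(B)^+$, let $\pi\otimes g$ be the map $f\mapsto\pi(f)\otimes e$, where $e$ is a projection of class $g$. Up to $\cong$ it is well defined and additive in $\pi$ and $g$. Every homomorphism with finite dimensional image is a finite direct sum of such maps with $\pi$ irreducible. For $a=(a_i)\in(K_0(B)^+)^l$ and $m\ge2$, put
$$\omega_m(a)=\bigoplus_{i=1}^l\bigoplus_{r=0}^m\pi^i_{r/m}\otimes a_i .$$
Finally, let $o_m(G)$ be the supremum of $\|f^i(t)-f^i(t')\|$ over all $f\in G$, all edges $i$ and all $|t-t'|\le1/m$. It tends to $0$ as $m\to\infty$.
\end{notation}

\begin{notation}\label{rr}
Let $B$ be separable, of real rank zero and stable rank one. These properties pass to quotients and to hereditary subalgebras of $B\otimes\K$, which therefore have increasing approximate units of projections, and projections lift from quotients \cite{BP}. The group $K_0(B)$ has Riesz decomposition and interpolation \cite{Zh}, and $K_0(B/B(g))=K_0(B)/\langle g\rangle$ as ordered groups.

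Since projections lift, $K_1(J)\to K_1(B)$ is injective for every ideal $J$. By Morita invariance the same holds for every hereditary subalgebra of $B\otimes\K$. We regard these groups as subgroups of $K_1(B)$.

We say that $g\in K_0(B)^+$ \emph{carries} $x\in K_1(B)$ if $x\in K_1(B(g))$. In that case, for every projection $e$ of class $g$, stable rank one gives a unitary of $e(B\otimes\K)e$ with class $x$ \cite{Ri}.
\end{notation}

\begin{notation}\label{lift}
Let $0\to D\to X\to F\to0$ be an extension with $D$ of real rank zero, $F$ finite dimensional, and zero exponential map $K_0(F)\to K_1(D)$. Then $X$ has real rank zero \cite[Proposition 4]{LR}, so projections lift.

It follows in the usual way that the extension splits, perhaps non-unitally. Lift the diagonal matrix units of $F$ to orthogonal projections. In each simple summand, if $P_s$ lifts the unit $(s,s)$, lift the unit $(s,1)$ to $w_s\in P_sXP_1$. Then take the polar parts of the elements $w_s(P_1-e)$, where $e$ is far out in an approximate unit of projections of $P_1DP_1$.
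\end{notation}

\begin{definition}\label{inv}
Let $\uK(D)$ be the total K-theory of $D$, that is, $K_*(D)\oplus\bigoplus_{n\ge2}K_*(D;\Z/n)$ with its Bockstein operations $\Lambda$. For a separable $\C^*$-algebra $D$ of stable rank one, $\Inv(D)$ consists of the ordered group $K_0(D)$, its scale (the classes of projections in $D$), and the modules $\uK(D/D(g))$, $g\in K_0(D)^+$, with the maps between them induced by quotient maps.

A morphism $\Inv(D)\to\Inv(B)$ is a positive homomorphism $\kappa:K_0(D)\to K_0(B)$ taking the scale into the scale, together with $\Lambda$-homomorphisms
$$\kappa^g:\uK(D/D(g))\to\uK(B/B(\kappa g)),\qquad g\in K_0(D)^+ .$$
We require that $\kappa^0$ extend $\kappa$, and that $\kappa^g$ and $\kappa^h$ commute with the quotient maps whenever $D(g)\subset D(h)$.

A homomorphism $\phi:D\to B$ induces maps $\phi^g:D/D(g)\to B/B(\phi_*g)$, and so a morphism $\Inv(\phi)$. Homotopic homomorphisms induce the same morphism, and so do approximately unitarily equivalent ones.
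\end{definition}

\section{Perturbation results}

In this section $A\in\mathcal C$, and $B$ is separable, of real rank zero and stable rank one. Definition \ref{small} and Lemma \ref{open}(a) do not use real rank zero.

\begin{notation}
Let $\phi:A\to B$ be a homomorphism and let $U=(r,s)\subset(0,1)$ be an interval in the edge $i$. Let $E_U$ and $D_U$ be the hereditary subalgebras of $B$ generated by $\phi(C_0(U,M_{l_i}))$ and $\phi(C_0(U)e^i_{11})$. The map $C_0(U,M_{l_i})\to E_U$ is non-degenerate, so it extends to the multiplier algebras. The constant functions identify $E_U$ with $M_{l_i}\otimes D_U$, and the coordinate function gives $h_U\in M(D_U)$ with $r\le h_U\le s$. For $f\in A$, the element $\phi(f)$ multiplies $E_U$ as $f^i(h_U)$ does.
\end{notation}

\begin{lemma}\label{surgery}
Let $\mathcal U$ be a finite family of disjoint open intervals of length at most $1/m$ in the edges. For each $U\in\mathcal U$, lying in the edge $i(U)$, let $h'_U\in h_U+D_U$ be self-adjoint with spectrum in $\overline U$. Then
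$$\phi'(f)=\phi(f)+\sum_{U\in\mathcal U}\big(f^{i(U)}(h'_U)-f^{i(U)}(h_U)\big)$$
defines a homomorphism $A\to B$ homotopic to $\phi$. It satisfies $\phi'(1)=\phi(1)$ and $\|\phi'(f)-\phi(f)\|\le2o_m(\{f\})$.
\end{lemma}
\begin{proof}
The $U$th term $k_U(f)$ of the sum lies in $E_U$, because $h_U'-h_U\in D_U$. It satisfies
$$k_U(fg)=\phi(f)k_U(g)+k_U(f)\phi(g)+k_U(f)k_U(g)$$
and $\|k_U(f)\|\le2o_m(\{f\})$. The algebras $E_U$ are mutually orthogonal, which gives both multiplicativity and the estimate. The segments from $h_U$ to $h'_U$ give the homotopy.
\end{proof}

The next lemma is the fragility property of Eilers, Loring and Pedersen \cite{ELP2}, which for the circle goes back to Lin \cite{Lin}. We include a short proof.

\begin{lemma}\label{frag}
If $x(\phi)=0$, then $\phi$ is a pointwise limit of homomorphisms with finite dimensional image.
\end{lemma}
\begin{proof}
Let $\mathcal U$ consist of the intervals $U=(\frac rm,\frac{r+1}m)$ of all edges. The element $h=mh_U-r$ is a projection modulo $D_U$, and $[e^{2\pi\mathrm ih}]=x_{i(U)}(\phi)$. This class is zero in $K_1(D_U)$ by \ref{rr}. Applying \ref{lift} to $D_U+C^*(1,h)$, we get a projection $P\in h+D_U$. Use Lemma \ref{surgery} with $h'_U=(r+P)/m$. The resulting map vanishes on every ideal $C_0(U,M_{l_{i(U)}})$, so its image is finite dimensional. Now let $m\to\infty$.
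\end{proof}

\begin{definition}\label{small}
Let $a\in(K_0(B)^+)^l$. For a cell $\sigma$ and a set $T$ of edges, put
$$a(\sigma)=\sum_{i\sim\sigma}a_i,\qquad a(T)=\sum_{i\in T}a_i.$$
A homomorphism $\lambda:A\to B\otimes\K$ is \emph{$a$-small} if $[\lambda(f)]\le a(\sigma)$ for every cell $\sigma$ and every positive $f\in I_\sigma$.
\end{definition}

The direct sum of an $a$-small map and a $b$-small map is $(a+b)$-small. An $a$-small map $\lambda$ takes $I_i$ into $B(a_i)\otimes\K$, so $a_i$ carries $x_i(\lambda)$.

\begin{notation}
For $0<\delta<1/2$, let $s_\delta:A\to A$ be given on each edge by composition with the function which is $0$ on $[0,\delta]$, is $1$ on $[1-\delta,1]$, and is linear in between. Then $s_\delta$ is homotopic to the identity and converges to it pointwise as $\delta\to0$.

For each cell $\sigma$ there is a positive contraction $y_\sigma\in I_\sigma$, depending on $\delta$, which acts as a unit on $s_\delta(I_\sigma)$. Namely, let $y_\sigma$ be $1$ at $\sigma$ if $\sigma$ is a vertex, and $0$ at all other vertices. On the edges $i\sim\sigma$, let it be $1$ on $[\delta,1-\delta]$ and linear on the two remaining intervals.
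\end{notation}

\begin{lemma}\label{open}
Let $\lambda:A\to B\otimes\K$ be a homomorphism.

{\rm(a)} Suppose that each $\lambda(y_\sigma)$ has distance less than $1/2$ from a positive element of class at most $a(\sigma)$. Then $\lambda s_\delta$ is $a$-small.

{\rm(b)} If $\lambda$ is $a$-small and $x(\lambda)=0$, then $\lambda$ is a pointwise limit of $a$-small homomorphisms with finite dimensional image.
\end{lemma}
\begin{proof}
For positive $f\in I_\sigma$ we have $s_\delta(f)\precsim(y_\sigma-\frac12)_+$, which gives (a). For (b), take $\mu_k\to\lambda$ from Lemma \ref{frag}. For each $\delta$, the map $\mu_ks_\delta$ is $a$-small for large $k$, by (a). Pass to a diagonal sequence with $\delta\to0$.
\end{proof}

We next realize a given map on $K_1$ by a small homomorphism. Compressing a pair of representations by quasicentral projections is a familiar device in existence theorems; compare \cite{DE}.

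\begin{lemma}\label{model}
Let $x\in K_1(B)^l$ satisfy $\partial x=0$, and suppose that $a_i$ carries $x_i$ for each $i$. Then there is an $Na$-small homomorphism $\lambda:A\to B\otimes\K$ with $x(\lambda)=x$.
\end{lemma}
\begin{proof}
We may assume that $B$ is stable. Choose orthogonal corners $Q_i=M_{l_i}\otimes q_iBq_i$ of $B$ with $[q_i]=a_i$, and unitaries $v_i\in q_iBq_i$ of class $x_i$. Identify $(0,1)$ with $\mathbb T\setminus\{1\}$. Functional calculus with the $v_i$ defines a homomorphism $\rho$ from $I=\bigoplus_iI_i$ to $\bigoplus_iQ_i$. Let $E$ be the hereditary subalgebra of $B$ generated by $\rho(I)$. If $E=0$, take $\lambda=0$. Otherwise extend $\rho$ to $A\to M(E)$.

The induced map $F_1=A/I\to M(E)/E$ is the Busby invariant of an extension of $F_1$ by $E$. By naturality, its exponential map sends the $j$th generator to $\pm(\partial x)_j$. This is zero in $K_1(B)$, hence in $K_1(E)$. By \ref{lift} there is a homomorphism $\rho_0:A\to M(E)$ which factors through $F_1$ and satisfies $\rho(f)-\rho_0(f)\in E$ for all $f$.

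The algebra $E$ has an approximate unit of projections $(e_n)$ commuting with $\rho_0(A)$. Indeed, cut $E$ by one minimal projection from each simple summand of $\rho_0(A)$ and take an approximate unit of projections in each of these corners. Transport them by the matrix units, and add one for the corner given by $1-\rho_0(1)$.

Then $\|[e_n,\rho(f)]\|\to0$ for all $f\in A$. By \ref{sp}(a) there are homomorphisms $\lambda_n:A\to E$ with
$$\|\lambda_n(f)-e_n\rho(f)e_n\|\to0\qquad(f\in A).$$
On $I$ we have $\lambda_n\to\rho$, so $x(\lambda_n)=x$ for large $n$.

Take $\delta=1/3$ and let $(u_k)$ be an approximate unit of $I$. Then
$$e_n\rho(y_\sigma)e_n=\lim_k e_n\rho(y_\sigma^{1/2}u_ky_\sigma^{1/2})e_n,\qquad \rho(y_\sigma^{1/2}u_ky_\sigma^{1/2})\in\bigoplus_{i\sim\sigma}Q_i.$$
Hence $[e_n\rho(y_\sigma)e_n]\le Na(\sigma)$. By Lemma \ref{open}(a), $\lambda=\lambda_ns_\delta$ works for large $n$.
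\end{proof}

\begin{lemma}\label{slide}
Let $G\subset A$ be finite and $m\ge2$.

{\rm(a)} Suppose that the finite direct sum
\begin{equation}\label{form}
\mu=\bigoplus_j\theta_j\otimes u_j\ \oplus\bigoplus_{i,\ 0<t<1}\pi_t^i\otimes u_{i,t}
\end{equation}
is $a$-small. Then $u_j\le a(j)$ and $\sum_tu_{i,t}\le a_i$. Moreover $d_G(\mu\oplus\nu,\omega_m(a))\le o_m(G)$ for some $\nu$ with finite dimensional image.

{\rm(b)} Let $\nu=\bigoplus_s\pi^{i_s}_{t_s}\otimes g_s$ and $\nu'=\bigoplus_s\pi^{i_s}_{t'_s}\otimes g_s$, where $t_s,t'_s\in[0,1]$ and $\sum_{s:\,i_s=i}g_s\le a_i$ for all $i$. Then $d_G(\nu\oplus\omega_m(a),\nu'\oplus\omega_m(a))\le o_m(G)$.
\end{lemma}
\begin{proof}
(a) The inequalities follow from $[\mu(y_\sigma)]\le a(\sigma)$. Move each $t$ to the nearest of the points $\frac1m,\dots,\frac{m-1}m$. The result is a summand of $\omega_m(a)$, since $\omega_m(a)$ contains $\theta_j$ with multiplicity $\sum_i(\alpha_{ij}+\beta_{ij})a_i\ge a(j)$.

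(b) Attach to the $s$th summand its own copy of $\bigoplus_r\pi^{i_s}_{r/m}\otimes g_s$ inside $\omega_m(a)$. Sort the list $t,0,\frac1m,\dots,1$ and number its entries from $0$. For every $t\in[0,1]$, the $r$th entry lies in $[\frac{r-1}m,\frac rm]$. So the lists for $t_s$ and $t_s'$ can be paired to within $1/m$.
\end{proof}

\section{Decomposition theorem}

The following lemma is a form of the Riesz property of $K_0\oplus K_1$; compare \cite{Ell,EE}.

\begin{lemma}\label{carry}
Let $B$ be separable, of real rank zero and stable rank one. If $g_1$ and $g_2$ carry $x\in K_1(B)$, then $x$ is carried by some $g$ with $0\le g\le g_1,g_2$.
\end{lemma}
\begin{proof}
Put $J_s=B(g_s)$. Since $J_1/(J_1\cap J_2)$ is an ideal of $B/J_2$, its $K_1$-group embeds in $K_1(B/J_2)$, where $x$ vanishes. Hence $x\in K_1(J_1\cap J_2)$. So $x$ is carried by the class $u$ of a projection in $J_1\cap J_2$. We have $u\le ng_1$ and $u\le ng_2$ for some $n$. Using Riesz decomposition twice, write $u=\sum_ru_r$ with $0\le u_r\le g_1,g_2$. Interpolation gives $g$ with $u_r\le g\le g_1,g_2$ for all $r$. Then $B(u)\subset B(g)$.
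\end{proof}

\begin{theorem}\label{dc}
Let $A\in\mathcal C$, let $B$ be separable, of real rank zero and stable rank one, and let $\phi:A\to B$ be a homomorphism. Let $G\subset A$ be finite, let $\varepsilon>0$, and let $L\ge1$ and $m\ge2$ be integers. Then there are $a\in(K_0(B)^+)^l$ and homomorphisms $\lambda,\psi:A\to B$ such that $\lambda(1)+\psi(1)=\phi(1)$, the image of $\psi$ is finite dimensional, and

{\rm(1)} $\|\phi(f)-\lambda(f)-\psi(f)\|<\varepsilon$ for all $f\in G$;

{\rm(2)} $\lambda$ is $a$-small and $\omega_m(La)$ is a direct summand of $\psi$;

{\rm(3)} $L[\lambda(e)]\le[\psi(e')]$ in $K_0(B)$ for all projections $e,e'\in A$ such that $e$ lies in the ideal generated by $e'$.
\end{theorem}
\begin{proof}
Replacing $m$ by a multiple only strengthens (2), so we may assume that $o=o_m(G)<\varepsilon/4$. Put $x=x(\phi)$ and $R=(L+2)N$.

\emph{Step 1: splitting off point evaluations.}
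In each edge $i$, and for each $0\le r\le m$, choose $R$ open intervals in $(0,1)$ lying within $\frac1{2m}$ of $\frac rm$, all of them disjoint. Let $U$ be one of them. In the definition of $x_i(\phi)$ we may take $g$ constant on each side of $U$, so $x_i\in K_1(D_U)$. As $D_U$ has an approximate unit of projections, the class of some projection $e_U\in D_U$ carries $x_i$.

By Lemma \ref{carry}, some $b_i$ carries $x_i$ and satisfies $b_i\le[e_U]$ for all the chosen intervals $U$ in the edge $i$. Passing to subprojections, we may assume that $[e_U]=b_i$. Pick $t_U\in U$ and apply Lemma \ref{surgery} with
$$h'_U=t_Ue_U+(1-e_U)h_U(1-e_U).$$
The projection $1\otimes e_U$ commutes with the new homomorphism and cuts it down to $\pi^i_{t_U}\otimes b_i$. Let $\phi_0$ be the summand which remains after all of these are removed. Moving each $t_U$ to its grid point, we obtain
$$d_G\big(\phi,\ \phi_0\oplus\omega_m(Rb)\big)\le3o,\qquad x(\phi_0)=x.$$

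\emph{Step 2: concentrating the $K_1$-class.}
Put $a=Nb$, so that $\omega_m(Rb)\cong\omega_m(La)\oplus\omega_m(2a)$. Lemma \ref{model} gives $a$-small homomorphisms $\lambda$ and $\bar\lambda$ with $x(\lambda)=x$ and $x(\bar\lambda)=-x$. Choose $\gamma>0$ with $4o+2\gamma<\varepsilon$. Apply Lemmas \ref{open}(b) and \ref{slide}(a) to $\lambda\oplus\bar\lambda$, and Lemma \ref{frag} to $\phi_0\oplus\bar\lambda$. We get $\nu$ and $\nu'$ with finite dimensional images such that
$$d_G\big(\omega_m(2a),\ \lambda\oplus\bar\lambda\oplus\nu\big)<o+\gamma,\qquad d_G(\phi_0\oplus\bar\lambda,\ \nu')<\gamma.$$
With $\psi=\omega_m(La)\oplus\nu\oplus\nu'$, this gives $d_G(\phi,\lambda\oplus\psi)<\varepsilon$. Conjugating $\lambda\oplus\psi$ into $\phi(1)B\phi(1)$ yields (1) and (2).

\emph{Step 3: the estimate in $K_0$.}
Since $L$ was arbitrary, it suffices to show that (2) for $pL$ implies (3) for $L$. Let $V$ and $S$ be the sets of vertices and edges on which $e$ is non-zero. The rank of $e$ is constant along each closed edge, so $i\in S$ if and only if $i\sim j$ for some $j\in V$. Hence $e\in\sum_{j\in V}I_j$, and $e=\sum_{j\in V}f_j$ with $f_j\in I_j$ positive. Therefore
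$$[\lambda(e)]\le\sum_{j\in V}a(j)\le p\,a(S).$$
On the other hand $\pi^i_0(e')\ne0$ for every $i\in S$, so $[\psi(e')]\ge pL\,a(S)$.
\end{proof}

\begin{corollary}\label{stage}
Let $A_\infty=\varinjlim(A_n,\iota_{n,k})$ have real rank zero, with all $A_n\in\mathcal C$. Given $n$, a finite set $G\subset A_n$, and $\varepsilon,L,m$, the conclusion of Theorem \ref{dc} holds for $\iota_{n,k}:A_n\to A_k$ for all large $k$, with $a$ and all comparisons taken over $A_k$.
\end{corollary}
\begin{proof}
We may assume that $1\in G$. Apply Theorem \ref{dc} to $\iota_{n,\infty}$, with $pL$ in place of $L$ and with a small tolerance $\varepsilon'$. Fix $\delta$ with $\|s_\delta(f)-f\|<\varepsilon'$ on $G$. Put $F=\psi(A_n)$. By \ref{sp}(b), the homomorphism $A_n\oplus F\to A_\infty$, $(f,z)\mapsto\lambda(f)+z$, can be approximated by homomorphisms into finite stages. This gives orthogonal homomorphisms $\lambda',\psi':A_n\to A_k$, with $\psi'$ factoring through $F$. Lift the $a_i$ to $K_0(A_k)^+$, and let $e_\sigma$ be a projection of class $a(\sigma)$.

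If the approximation is good enough, the following hold in $A_\infty$:
\begin{itemize}
\item $\|\iota_{n,k}(f)-\lambda'(f)-\psi'(f)\|<\varepsilon'$ for $f\in G$;
\item for each $\sigma$, $\|\lambda'(y_\sigma)-w_\sigma^*e_\sigma w_\sigma\|<1/2$ for some $w_\sigma$;
\item the multiplicities of $\psi'$ dominate those of $\omega_m(pLa)$.
\end{itemize}
These are finitely many strict norm inequalities and inequalities in $K_0$. So they hold in $A_k$ once $k$ is increased enough. By Lemma \ref{open}(a), $\lambda's_\delta$ is $a$-small. Conjugate $\lambda's_\delta$ and $\psi'$ by a unitary close to $1$, so that their units add up to $\iota_{n,k}(1)$. For small $\varepsilon'$ we get (1) and (2), and Step 3 gives (3).
\end{proof}

With $q=\lambda(1)$, condition (1) implies $\|[q,\phi(f)]\|<2\varepsilon$ and $\|\phi(f)-q\phi(f)q-\psi(f)\|<2\varepsilon$ on $G$. Condition (3) gives $L[q]\le[\phi(1)-q]$. Taking ranks, we recover \cite[Corollary 3.6]{Liu}.

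\begin{remark}\label{sharp}
Real rank zero cannot be replaced by a condition on test functions as in \cite[Theorem 3.3]{Liu}, with the test functions and the tolerance independent of $B$. Take $A=C(\mathbb T)$ and
$$B_n=\{f\in C([0,1],M_n): f(0)=f(1)\text{ is diagonal}\}\in\mathcal C.$$
Let $D(t)=\operatorname{diag}(e^{2\pi\mathrm i(r+t)/n})_{r=1}^n$, and choose a unitary path $w$ with $w(0)=1$ and $w(1)D(1)w(1)^*=D(0)$. Then $u_n=wDw^*$ is a unitary of $B_n$.

Let $h\in C(\mathbb T)$ be real. The oscillation of the ordered eigenvalue functions of $h(u_n)$ tends to $0$ as $n\to\infty$. By general position, an arbitrarily small self-adjoint perturbation of $h(u_n)$ in $B_n$ has simple eigenvalues at every $t$, and its eigenprojections then belong to $B_n$. So the distance from $h(u_n)$ to the self-adjoint elements of finite spectrum tends to $0$.

However, all vertices of $B_n$ have dimension one, so $[q]\le[1-q]$ forces $q=0$. Also $\det u_n$ has winding number one, so $u_n$ has distance $2$ from every unitary of finite spectrum. Thus (1) and (3) cannot both hold for $f\mapsto f(u_n)$ when $G$ contains the generating unitary and $\varepsilon\le2$.
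\end{remark}

\section{Uniqueness theorem}

From now on $B$ is separable, of real rank zero and stable rank one, and $K_0(B)$ is unperforated.

\begin{notation}\label{coord}
By \cite{EHS}, $K_0(B)$ is an inductive limit of ordered groups $(\Z^r,\Z_+^r)$. So finitely many elements, with finitely many linear equations and inequalities between them, lift to some $\Z^r$, where we can work one coordinate at a time. A relation $h\in\langle g\rangle$ is lifted as $-ng\le h\le ng$. In $\Z^r$ it says that $h$ vanishes at the coordinates where $g$ does.
\end{notation}

\begin{notation}\label{kk}
Let $A\in\mathcal C$. For a set $T$ of edges, with complement $T^c$, put $A_T=A/\sum_{i\in T}I_i\in\mathcal C$. For separable $D$, the quotient map $A_T\to F_1$ gives the exact sequence
\begin{equation}\label{exact}
K_0(D)^{T^c}\xrightarrow{\ \partial\ }K_0(D)^p\xrightarrow{\ \Theta\ }KK(A_T,D)\xrightarrow{\ x\ }K_1(D)^{T^c}.
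\end{equation}
Here vectors indexed by $T^c$ are extended by zero, and $\Theta(d)=\sum_j[\theta_j\otimes d_j]$ for positive $d$. We also write $\Theta(d)$ for its image over a quotient of $D$. Since $A_T$ is of type I with finitely generated K-theory, the universal multicoefficient theorem \cite{DL} gives a natural isomorphism
$$KK(A_T,D)\cong\operatorname{Hom}_\Lambda(\uK(A_T),\uK(D)).$$
When $a$ is fixed, every $Ra$-small map $\lambda$, with $R\in\mathbb N$, induces a homomorphism $\lambda_T:A_T\to(B/B(a(T)))\otimes\K$.

For each $T$, Gordan's lemma gives a finite set $W_T$ generating the monoid
$$K_0(A_T)^+=\{w\in\Z_+^p:(\Delta w)_i=0\text{ for all }i\notin T\}.$$
Since this monoid contains the strictly positive vector $(k_j)$, the set $W_T$ spans $(\partial\R^{T^c})^\perp$. For $w\in W_T$, fix a positive contraction $z_{T,w}\in M_{n_0}(A)$ which lifts a projection of class $w$ in $M_{n_0}(A_T)$. Let $H$ be the finite set of all $z_{T,w}$. Both $n_0$ and $H$ depend only on $A$.
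\end{notation}

\begin{lemma}\label{integer}
There is an integer $M_0$, depending only on $A$, with the following property. Let $a\in\Z_+^l$, $Z=\{i:a_i=0\}$ and $d\in\partial\Z^{Z^c}$. Suppose that $|w\cdot d|\le a(T)$ for all $T$ and all $w\in W_T$. Then $d=\partial c$ for some $c\in\Z^l$ with $|c_i|\le M_0a_i$ for all $i$.
\end{lemma}
\begin{proof}
Number the edges so that $a_1\ge\dots\ge a_s>0$ and $Z=\{s+1,\dots,l\}$. There are only finitely many numberings, so the constants $C_1,C_2,C_3$ below depend only on $A$. Let $\R^k\subset\R^l$ be the span of the first $k$ basis vectors, and let $d^k$ be the orthogonal projection of $d$ onto $\partial\R^k$. Then $d^0=0$ and $d^s=d$.

For $1\le k\le s$, the hypothesis with $T=\{k,\dots,l\}$ gives $\|d-d^{k-1}\|\le C_1a_k$. Projecting onto $\partial\R^k$ gives $\|d^k-d^{k-1}\|\le C_1a_k$. So $d^k-d^{k-1}=\partial c^k$ with $c^k\in\R^k$ and $\|c^k\|\le C_2a_k$. The vector $c'=\sum_kc^k\in\R^s$ satisfies
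$$\partial c'=d,\qquad |c'_i|\le C_2\sum_{k\ge i}a_k\le lC_2a_i.$$
The solutions of $\partial c=d$ in $\Z^s$ form a coset of $\Z^s\cap\ker\partial$, which is a cocompact lattice in $\R^s\cap\ker\partial$. So one of them lies within $C_3$ of $c'$. Since $a_i\ge1$ for $i\le s$, any integer $M_0\ge lC_2+C_3$ works.
\end{proof}

Adding an inverse and then moving point evaluations is a standard scheme in uniqueness theorems; compare \cite{EG,DG}, and \cite{ALZ,AELZ} for the present blocks. The point of the next theorem is that the multiplicity added on the $i$th edge is a fixed multiple of $a_i$ alone.

\begin{theorem}\label{stable}
For $A\in\mathcal C$ there is an integer $M$, depending only on $A$, with the following property. Let $\lambda,\lambda':A\to B\otimes\K$ be $a$-small homomorphisms such that

{\rm(i)} $KK(\lambda_T)=KK(\lambda'_T)$ for every set $T$ of edges;

{\rm(ii)} $(\lambda(z)-\frac23)_+\precsim(\lambda'(z)-\frac13)_+$ and $(\lambda'(z)-\frac23)_+\precsim(\lambda(z)-\frac13)_+$ for all $z\in H$.

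\noindent Then, for every finite $G\subset A$ and every $m\ge2$,
$$d_G\big(\lambda\oplus\omega_m(Ma),\ \lambda'\oplus\omega_m(Ma)\big)\le4o_m(G).$$
\end{theorem}
\begin{proof}
Put $o=o_m(G)$ and $R=N+1$, and let $\gamma>0$.

\emph{Step 1: passing to finite dimensional images.}
By (i) with $T=\emptyset$, we have $x(\lambda)=x(\lambda')$. Lemma \ref{model} gives an $Na$-small $\bar\lambda$ with $x(\bar\lambda)=-x(\lambda)$. By Lemma \ref{open}(b), we can approximate $\lambda\oplus\bar\lambda$ and $\lambda'\oplus\bar\lambda$ by $Ra$-small maps $\mu$ and $\mu'$ with finite dimensional images. Make the errors less than $\gamma$ for $d_G$ and less than $1/12$ in norm on $H$. By \ref{sp}(c) and (i), we can also arrange that $KK(\mu_T)=KK(\mu'_T)$ for all $T$. Then
\begin{equation}\label{swap}
d_G(\lambda\oplus\mu',\ \lambda'\oplus\mu)<2\gamma,
\end{equation}
and (ii) gives
\begin{equation}\label{cu}
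(\mu(z)-\tfrac34)_+\precsim\mu'(z),\qquad(\mu'(z)-\tfrac34)_+\precsim\mu(z)\qquad(z\in H).
\end{equation}

\emph{Step 2: comparing multiplicities.}
Write $\mu$ as in \eqref{form}, and put
$$n_i=\sum_tu_{i,t}\le Ra_i,\qquad d_j=u_j+\sum_i\alpha_{ij}n_i.$$
Define $d'$ from $\mu'$ in the same way. Moving all evaluation points to $t=0$ shows that $KK(\mu_T)=\Theta(d)$ and $KK(\mu'_T)=\Theta(d')$. By \eqref{exact},
\begin{equation}\label{bd}
d-d'\in\partial\big(K_0(B)^{T^c}\big)+\langle a(T)\rangle^p\qquad\text{for all }T.
\end{equation}

Let $z=z_{T,w}$ and $\tau\in\{0,\frac34\}$. The rank of $(z-\tau)_+$ is $w_j$ at the vertex $j$, and it is $(\alpha w)_i$ on an edge $i\notin T$. On an edge $i\in T$, both this rank and $(\alpha w)_i$ lie between $0$ and $n_0N$. The element $(\mu(z)-\tau)_+$ has finite spectrum, so its Cuntz class is that of its support projection. This class differs from
$$w\cdot d=\sum_jw_ju_j+\sum_i(\alpha w)_in_i$$
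by an element between $-n_0NRa(T)$ and $n_0NRa(T)$. The same holds for $\mu'$ and $d'$. So \eqref{cu} gives
\begin{equation}\label{size}
\pm\,w\cdot(d-d')\le2n_0NR\,a(T)\qquad\text{for all $T$ and all }w\in W_T.
\end{equation}

Lift \eqref{bd}, \eqref{size} and $a\ge0$ as in \ref{coord}. At each coordinate, Lemma \ref{integer} applies to $d-d'$ and $2n_0NRa$; its first hypothesis is \eqref{bd} for $T=Z$. Put $M_1=2n_0NRM_0$ and $b=M_1a$. We obtain $c\in K_0(B)^l$ with
$$d-d'=\partial c,\qquad -b_i\le c_i\le b_i.$$

\emph{Step 3: moving the point evaluations.}
Let $\nu=\bigoplus_i\pi^i_0\otimes2b_i$ and $\Omega=\nu\oplus\omega_m(Ra+2b)$. The homomorphisms
\begin{gather*}
\bigoplus_j\theta_j\otimes d_j\ \oplus\ \bigoplus_i\big(\pi_0^i\otimes b_i\oplus\pi_1^i\otimes b_i\big),\\
\bigoplus_j\theta_j\otimes d'_j\ \oplus\ \bigoplus_i\big(\pi_0^i\otimes(b_i+c_i)\oplus\pi_1^i\otimes(b_i-c_i)\big)
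\end{gather*}
have the same multiplicity at every vertex, so they are equivalent. They arise from $\mu\oplus\nu$ and $\mu'\oplus\nu$ respectively by moving evaluations along the edges, of total multiplicity at most $Ra_i+2b_i$ on the edge $i$. Two applications of Lemma \ref{slide}(b) give $d_G(\mu\oplus\Omega,\mu'\oplus\Omega)\le2o$. With \eqref{swap}, we get
$$d_G(\lambda\oplus\mu\oplus\Omega,\ \lambda'\oplus\mu\oplus\Omega)\le2o+2\gamma.$$

Put $M=2R+4M_1$. Since $\Omega$ is a summand of $\omega_m(Ra+4b)$, Lemma \ref{slide}(a) gives $\nu'$ with $d_G(\mu\oplus\Omega\oplus\nu',\omega_m(Ma))\le o$. So the distance in the statement is at most $4o+2\gamma$, and $\gamma$ was arbitrary.
\end{proof}

\begin{corollary}\label{unique}
Let $A_\infty=\varinjlim(A_n,\iota_{n,k})$ have real rank zero, with all $A_n\in\mathcal C$. For every $n$, every finite $G\subset A_n$ and every $\varepsilon>0$, there is $k\ge n$ such that any homomorphisms $\phi,\phi':A_k\to B$ with $\Inv(\phi)=\Inv(\phi')$ satisfy $d_G(\phi\iota_{n,k},\phi'\iota_{n,k})<\varepsilon$.
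\end{corollary}
\begin{proof}
Take $M$ and $H$ for $A_n$, and take $m$ with $o_m(G)<\varepsilon/8$. By Corollary \ref{stage}, some $\iota_{n,k}$ agrees on $G$ to within $\varepsilon/4$ with $\lambda\oplus\omega_m(Ma)\oplus\nu$, where $\lambda$ is $a$-small and $\nu$ has finite dimensional image.

The algebra $M_{n_0}(A_\infty)$ has real rank zero. So, after increasing $k$, each $\lambda(z)$ with $z\in H$ is within $1/6$ of a self-adjoint $z'\in M_{n_0}(A_k)$ whose spectrum omits $1/2$. Then $\lambda(z)-\frac23\le z'-\frac12\le\lambda(z)-\frac13$. Hence the spectral projection $P_z$ of $z'$ for $(\frac12,\infty)$ satisfies
$$(\lambda(z)-\tfrac23)_+\precsim P_z\precsim(\lambda(z)-\tfrac13)_+ .$$

The maps $\phi\lambda$ and $\phi'\lambda$ are $b$-small, where $b=\phi_*a=\phi'_*a$. They satisfy (ii) of Theorem \ref{stable}, because $[\phi(P_z)]=[\phi'(P_z)]$. They satisfy (i), because $(\phi\lambda)_T=\phi^{a(T)}\lambda_T$, likewise for $\phi'$, and $\uK(\phi^{a(T)})=\uK(\phi'^{\,a(T)})$. Finally $\phi\nu\cong\phi'\nu$, and both $\phi$ and $\phi'$ take $\omega_m(Ma)$ to $\omega_m(Mb)$. So the distance is at most $\varepsilon/2+4o_m(G)<\varepsilon$.
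\end{proof}

\section{Existence theorem and classification}

We keep the assumptions on $B$ and the notation of \ref{kk}.

\begin{lemma}\label{farkas}
Let $b\in\Z_+^l$, $Z=\{i:b_i=0\}$ and $d\in\Z^p$. If $w\cdot d\ge0$ for all $w\in W_Z$, then there is $c\in\Z^{Z^c}$ with $(d+\partial c)_j\ge-Nb(j)$ for every vertex $j$.
\end{lemma}
\begin{proof}
The dual of the polyhedral cone $\R_+^p+\partial\R^{Z^c}$ is $\R^p_+\cap(\partial\R^{Z^c})^\perp$. This cone is rational, so it is generated by $W_Z$. By Farkas' lemma, $d+\partial c'\ge0$ for some $c'\in\R^{Z^c}$. Round $c'$ to an integer vector $c$. This changes the $j$th coordinate by at most $\sum_{i\notin Z}|\Delta_{ij}|\le Nb(j)$.
\end{proof}

\begin{theorem}\label{exist}
Let $D$ be separable, of real rank zero and stable rank one, and let $\kappa:\Inv(D)\to\Inv(B)$ be a morphism. For every $A\in\mathcal C$ and every homomorphism $\iota:A\to D$, there is a homomorphism $\phi:A\to B$ with $\Inv(\phi)=\kappa\circ\Inv(\iota)$.
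\end{theorem}
\begin{proof}
Put $L=(n_0+1)N$. By Theorem \ref{dc}, \ref{sp}(c) and the homotopy invariance of $\Inv$, we may assume that $\iota=\lambda\oplus\psi$, where $\lambda$ is $a$-small, $\psi$ has finite dimensional image, and $\psi$ contains $\omega_2(La)$. Put $b=\kappa a$ and $B_T=B/B(b(T))$. By \ref{kk}, the maps $\kappa^g$ act on the groups $KK(A_T,\cdot)$, naturally in the first variable.

\emph{Step 1: the small part.}
The class $x_i(\lambda)$ vanishes in $K_1(D/D(a_i))$, so $\kappa^0x_i(\lambda)$ vanishes in $K_1(B/B(b_i))$. That is, $b_i$ carries $\kappa^0x_i(\lambda)$. Lemma \ref{model} gives an $Nb$-small $\lambda':A\to B\otimes\K$ with $x(\lambda')=\kappa^0x(\lambda)$. For each $T$, put
$$\xi_T=\kappa^{a(T)}KK(\lambda_T)-KK(\lambda'_T)\in KK(A_T,B_T).$$
Then $x(\xi_T)=0$. By \eqref{exact}, $\xi_T=\Theta(d^T)$ for some $d^T\in K_0(B)^p$. If $T\subset T'$, then $\xi_T$ and $\xi_{T'}$ have the same image in $KK(A_T,B_{T'})$. Therefore
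\begin{equation}\label{compat}
d^T-d^{T'}\in\partial\big(K_0(B)^{T^c}\big)+\langle b(T')\rangle^p\qquad(T\subset T').
\end{equation}

Let $w\in W_T$, and let $e=(e_{rs})\in M_{n_0}(A_T)$ be a projection of class $w$. Then $e\precsim\bigoplus_se_{ss}$. As in Step 3 of Theorem \ref{dc}, each $e_{ss}$ is a sum of images of positive elements of the ideals $I_j$ with $w_j\ne0$, one for each such $j$. Hence $(\lambda'_T)_*w\le w\cdot v$ in $K_0(B_T)$, where $v_j=n_0Nb(j)$. Since $\kappa$ is positive, we also have $w\cdot d^T=(\xi_T)_*w\ge-(\lambda'_T)_*w$ in $K_0(B_T)$. Thus
\begin{equation}\label{pos}
w\cdot(d^T+v)\in K_0(B)^++\langle b(T)\rangle\qquad(w\in W_T).
\end{equation}

\emph{Step 2: one correction for all quotients.}
We claim that there is $d\in K_0(B)^p$ with
\begin{equation}\label{glue}
d_j\ge-Lb(j)\ \text{ for all }j,\qquad\xi_T=\Theta(d)\ \text{ for all }T.
\end{equation}
Lift \eqref{compat}, \eqref{pos} and $b\ge0$ as in \ref{coord}. Fix a coordinate, and let $Z$ be the set of edges $i$ with $b_i=0$ at this coordinate. By \eqref{pos}, Lemma \ref{farkas} applies there to $d^Z+v$ and gives $c\in\Z^{Z^c}$. Define $d=d^Z+\partial c$ at this coordinate. Then $d_j\ge-v_j-Nb(j)=-Lb(j)$.

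If $T\subset Z$, then \eqref{compat} shows that $d^T-d\in\partial\Z^{T^c}$ at this coordinate. If $T\not\subset Z$, then $b(T)\ge1$ at this coordinate. Assembling the coordinates and mapping to $K_0(B)$, we find that
$$d^T-d\in\partial\big(K_0(B)^{T^c}\big)+\langle b(T)\rangle^p$$
for every $T$. This proves \eqref{glue}.

\emph{Step 3: the finite dimensional part.}
Write $\psi=\bigoplus_\pi\pi\otimes u_\pi$, a sum over distinct irreducible representations. Define $\psi'$ by the multiplicities $\kappa u_{\theta_j}+d_j$ at the vertices and $\kappa u_\pi$ at all other $\pi$. These are positive by \eqref{glue}, since $u_{\theta_j}\ge La(j)$. Put $\phi=\lambda'\oplus\psi'$. Taking $T=\emptyset$ in \eqref{glue} gives $KK(\phi)=\kappa^0KK(\iota)$. In particular $\phi_*=\kappa\iota_*$ on $K_0$. So $[\phi(1)]$ belongs to the scale, and we may conjugate $\phi$ into $B$.

Let $g\in K_0(A)^+$, and let $T$ be the set of edges on which $g$ has non-zero rank. Then $I_i\subset A(g)$ for $i\in T$. The algebra $A_T$ is the direct sum of $A/A(g)$ and the algebras $M_{k_j}$ with $g_j\ne0$. Put $\bar D=D/D(\iota_*g)$ and $\bar B=B/B(\phi_*g)$. The maps $\iota,\lambda,\psi$ induce maps $A_T\to\bar D$, and $\phi,\lambda',\psi'$ induce maps $A_T\to\bar B$.

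Since $\psi$ contains $\omega_2(La)$, we have $a(T)\le\iota_*g$. So $\bar D$ is a quotient of $D/D(a(T))$, and $\bar B$ is a quotient of $B_T$. By \eqref{glue} and the definition of $\psi'$, the following hold in $KK(A_T,\bar B)$:
$$[\lambda']=\kappa^{\iota_*g}[\lambda]-\Theta(d),\qquad[\psi']=\kappa^{\iota_*g}[\psi]+\Theta(d).$$
Add these and restrict to the summand $A/A(g)$. This gives $\uK(\phi^g)=\kappa^{\iota_*g}\uK(\iota^g)$, as required.
\end{proof}

\begin{theorem}\label{homs}
Let $A_\infty=\varinjlim(A_n,\iota_{n,k})$ have real rank zero, with all $A_n\in\mathcal C$. Let $B$ be separable, of real rank zero and stable rank one, with $K_0(B)$ unperforated. Then every morphism $\kappa:\Inv(A_\infty)\to\Inv(B)$ is induced by a homomorphism $A_\infty\to B$. This homomorphism is unique up to approximate unitary equivalence, with unitaries in $\widetilde B$.
\end{theorem}
\begin{proof}
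Uniqueness follows by applying Corollary \ref{unique} to the compositions with the maps $\iota_{k,\infty}$.

For existence, choose finite sets $G_n\subset A_n$ such that $\iota_{n,n+1}(G_n)\subset G_{n+1}$ and $\bigcup_{k\ge n}\iota_{n,k}^{-1}(G_k)$ is dense in $A_n$ for every $n$. Let $k(n)$ be given by Corollary \ref{unique} for $G_n$ and $2^{-n}$. We may take $k(n)$ increasing. Theorem \ref{exist} gives $\phi_k:A_k\to B$ with $\Inv(\phi_k)=\kappa\circ\Inv(\iota_{k,\infty})$. Put $\chi_n=\phi_{k(n)}\iota_{n,k(n)}$.

The maps $\phi_{k(n)}$ and $\phi_{k(n+1)}\iota_{k(n),k(n+1)}$ have the same invariant. So, after conjugating the $\chi_n$ successively by unitaries, we have
$$\|\chi_n(f)-\chi_{n+1}\iota_{n,n+1}(f)\|<2^{-n}\qquad(f\in G_n).$$
Hence there is a homomorphism $\Phi:A_\infty\to B$ with $\Phi\iota_{n,\infty}=\lim_k\chi_k\iota_{n,k}$ pointwise. By \ref{sp}(c),
$$\Inv(\Phi)\circ\Inv(\iota_{n,\infty})=\kappa\circ\Inv(\iota_{n,\infty})\qquad\text{for all }n.$$
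Every $g\in K_0(A_\infty)^+$ comes from compatible classes $g_n\in K_0(A_n)^+$, for $n$ large, and then $A_\infty/A_\infty(g)=\varinjlim A_n/A_n(g_n)$. The continuity of $\uK$ now gives $\Inv(\Phi)=\kappa$.
\end{proof}

\begin{corollary}
Let $A_\infty$ and $B_\infty$ be real rank zero inductive limits of sequences in $\mathcal C$. Every isomorphism $\Inv(A_\infty)\to\Inv(B_\infty)$ is induced by an isomorphism $A_\infty\to B_\infty$. In particular, two such algebras are isomorphic as soon as they are homotopy equivalent.
\end{corollary}
\begin{proof}
Both algebras have stable rank one and unperforated $K_0$-groups, because the blocks do. By Theorem \ref{homs}, the given isomorphism and its inverse lift to homomorphisms $\Phi$ and $\Psi$, and both $\Psi\Phi$ and $\Phi\Psi$ are approximately unitarily equivalent to the identity. Elliott's intertwining argument \cite[Corollary 2.3.4]{Ro} then gives an isomorphism approximately unitarily equivalent to $\Phi$. The last assertion follows from the homotopy invariance of $\Inv$.
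\end{proof}

Together with Theorem \ref{homs}, this proves Theorem B.

\end{document}
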